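\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Id}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Ai}{Ai}

\title{Peaks of cylindric plane partitions via Parseval's identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Betea and Occelli that the peak of a random cylindric plane partition has finite temperature Bessel or Airy fluctuations as the volume parameter tends to $1$. The law of the randomly shifted peak is determined by the Laurent coefficients of one ratio of $q$-Pochhammer symbols. One elementary inequality shows that this ratio converges in $L^2$ in both regimes, and Parseval's identity turns this into convergence of Fredholm determinants. The proof uses no theta function identities, double contour integrals or steepest descent.
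\end{abstract}

\section{Introduction and main results}

\paragraph{Background and motivation.}
A cylindric plane partition is a periodic sequence of interlacing partitions. Gessel--Krattenthaler~\cite{GK97} enumerated these objects. Borodin~\cite{Bor07} showed that natural measures on them become determinantal after a random shift, and Betea--Bouttier~\cite{BB19} rederived this with free fermions and analyzed the edge of the cylindric Plancherel measure. Betea--Occelli~\cite{BO22} then found two limit laws for the largest part of a cylindric plane partition weighted by trace, seam and volume. These involve the finite temperature Bessel kernel (compare~\cite{LDMS18}) and the finite temperature Airy kernel~\cite{Joh07}.

The proof sketched in~\cite{BO22} starts from Borodin's kernel, written as a double contour integral with a quotient of theta functions. It takes the asymptotics of this quotient and a saddle point argument from~\cite{BB19}. It also calls for a separate proof that traces converge, and for domination bounds, both of which it omits. Recently Dimitrov--Sarieddine--Yang--Zhou~\cite{DSYZ26} proved a much stronger statement in the Airy regime, the convergence of the whole line ensemble. They too start from Borodin's kernel and apply steepest descent. Our aim is a complete proof of both limit laws by one argument that needs none of this machinery.

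\paragraph{Main result.}
Write $\kappa\prec\rho$ if $\rho_1\ge\kappa_1\ge\rho_2\ge\kappa_2\ge\cdots$. We consider sequences of partitions
\[
 \Lambda=\{\mu=\lambda^{(-N)}\prec\cdots\prec\lambda^{(0)}=\lambda\succ\cdots\succ\lambda^{(N)}=\mu\},
\]
with volume $|\Lambda|=\sum_{-N\le i<N}|\lambda^{(i)}|$ and peak $\lambda_1$. For $0<a\le1$ and $0<q<1$ let
\begin{equation}\label{eq:measure}
 \P(\Lambda)\ \propto\ a^{|\lambda|}\,(a^{-1}q^{-N})^{|\mu|}\,q^{|\Lambda|}.
\end{equation}
The following is \cite[Thm.~1]{BO22}, with one constant corrected as explained in Remark~\ref{rem:constant}.

\begin{thm}\label{thm:main}
Let $q=e^{-\eps}$ and $s\in\R$.
\begin{itemize}
\item[(i)] If $N\ge1$ and $\alpha\ge0$ are fixed and $a=e^{-\alpha\eps}$, then
\[
 \lim_{\eps\to0+}\P\left(\frac{\lambda_1-2\eps^{-1}\log\eps^{-1}}{\eps^{-1}}<s\right)
 =\det\bigl(1-K^{(N)}_{\alpha,\mathrm{Bessel}}\bigr)_{L^2(s,\infty)},
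\]
where
\[
 K^{(N)}_{\alpha,\mathrm{Bessel}}(x,y)=e^{-\frac x2-\frac y2}\int_0^\infty
 \frac{J_\alpha(2\sqrt{re^{-x}})\,J_\alpha(2\sqrt{re^{-y}})}{1+r^N}\,dr .
\]
\item[(ii)] If $0<a<1$ is fixed and $N\eps^{2/3}\to\beta\in(0,\infty)$, then
\[
 \lim_{\eps\to0+}\P\left(\frac{\lambda_1-c_1\eps^{-1}}{c_2\eps^{-1/3}}<s\right)
 =\det\bigl(1-K^{(\beta c_2)}_{\mathrm{Airy}}\bigr)_{L^2(s,\infty)},
\]
where $c_1=-2\log(1-\sqrt a)$, $c_2=a^{1/6}(1-\sqrt a)^{-2/3}$ and
\[
 K^{(\gamma)}_{\mathrm{Airy}}(x,y)=\int_{\R}\frac{e^{\gamma v}}{1+e^{\gamma v}}\Ai(x+v)\Ai(y+v)\,dv .
\]
\end{itemize}
\end{thm}

\paragraph{Some remarks.}
We comment on the statement, on what the proof assumes, and on where its ideas come from.

\begin{rem}\label{rem:constant}
The arXiv version of~\cite{BO22} prints $c_2$ with an extra factor $2^{-1/3}$. This is a slip. The proof there defines $c_2$ by $S'''(1)/(6c_2^3)=1/3$ for an action with $S'''(1)=2\sqrt a/(1-\sqrt a)^2$, which gives the value above. The same value is used in \cite[Sec.~1.2]{DSYZ26}.
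\end{rem}

\begin{rem}\label{rem:inputs}
We quote only classical facts. From~\cite[Sec.~I.5]{Mac95} we take the branching rule and the Jacobi--Trudi identity for skew Schur polynomials. From~\cite[Ch.~2--3]{Sim05} we take that the Fredholm determinant is multiplicative, expands in principal minors, and is continuous in trace norm. In particular $A\mapsto\det(1-AA^*)$ is continuous in Hilbert--Schmidt norm. Finally, with $(x;q)_\infty=\prod_{i\ge0}(1-xq^i)$ and $\nu=(\alpha+1)/2$, we use
\begin{align}
 \Gamma_q(x):=(1-q)^{1-x}\frac{(q;q)_\infty}{(q^x;q)_\infty}&\longrightarrow\Gamma(x)
 &&(q\to1-,\ \Re x>0),\label{eq:qgamma}\\
 \int_0^\infty (y/2)^{-2\zeta}J_\alpha(y)\,dy&=\frac{\Gamma(\nu-\zeta)}{\Gamma(\nu+\zeta)}
 &&(\tfrac14<\Re\zeta<\nu),\label{eq:weber}\\
 \int_\R e^{\zeta x}\Ai(x)\,dx&=e^{\zeta^3/3}
 &&(\Re\zeta>0).\label{eq:airy}
\end{align}
See \cite[App.~B]{Koo90} and \cite[10.22.43, 9.10.13]{DLMF}.
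\end{rem}

\begin{rem}
The description of~\eqref{eq:measure} by Schur polynomials is from~\cite{BO22}. The random shift is Borodin's, and Proposition~\ref{prop:exact} is a case of \cite[Thm.~A]{Bor07}, whose proof also goes through $L$-ensembles. We prove the proposition directly so that no difficulty is left in a citation. The resolvent step in that proof is in the spirit of Borodin--Olshanski~\cite{BOl17}. Discarding the shift in the limit follows~\cite{BB19,BO22}. Scaling the factors of a discrete kernel as step functions is a standard device of Tracy--Widom, see e.g.~\cite{TW04}. Elementary bounds for ratios of $q$-Pochhammer symbols also appear, for another limit, in Imamura--Mucciconi--Sasamoto~\cite{IMS22}. Our main point is that, thanks to Parseval's identity, the inequality~\eqref{eq:key} supplies the decay needed in both regimes.
\end{rem}

\section{The shifted peak and $L$-ensembles}

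Put $u=q^N$, $\xi=\sqrt{aq}<1$ and $x_i=\xi q^{i-1}$, and define
\[
 G(z)=\frac1{(\xi z;q)_\infty},\qquad
 H(z)=\frac{G(z)}{G(uz)}=\prod_{i=1}^N\frac1{1-x_iz},\qquad
 F(z)=\frac{G(z)}{G(1/z)} .
\]
Both $H$ and $F$ are holomorphic for $0<|z|<1/\xi$. Their Laurent coefficients $H_n$ and $F_n$ are real, $H_n=0$ for $n<0$, and $|F|=1$ on the unit circle.

Summation by parts shows that the weight in~\eqref{eq:measure} equals
\[
 u^{|\mu|}\prod_{i=1}^N x_i^{|\lambda^{(i-1)}|-|\lambda^{(i)}|}\,x_i^{|\lambda^{(1-i)}|-|\lambda^{(-i)}|}.
\]
This is at most $\max(u,\xi^2)^{|\lambda|}$. The number of $\Lambda$ with $|\lambda|=n$ is subexponential in $n$, so the total weight is finite. Summing over the intermediate partitions by the branching rule gives
\begin{equation}\label{eq:marginal}
 \P(\lambda)\ \propto\ \sum_\mu u^{|\mu|}\,s_{\lambda/\mu}(x_1,\dots,x_N)^2 .
\end{equation}
Let $c\in\Z$ be independent of $\Lambda$, with $\P(c)\propto u^{c(c-1)/2}$.

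\begin{prop}\label{prop:exact}
For every $\ell\in\Z$ we have $\P(\lambda_1+c\le\ell)=\det(1-AA^*)$, where $A$ is the Hilbert--Schmidt matrix
\[
 A(j,m)=\frac{F_{\ell+j+m}}{\sqrt{1+u^m}},\qquad j\in\Z_{\ge0},\ m\in\Z .
\]
\end{prop}

\begin{proof}
Take $1<r<\min(\xi^{-1},u^{-1/2})$. Cauchy's bound $|F_n|\le Cr^{-n}$, $n\in\Z$, shows that $A$ is Hilbert--Schmidt. The event in question says that $S=\{\lambda_i-i+c:i\ge1\}$ does not meet $[\ell,\infty)$.

Identify $\ell^2(\Z)$ with $L^2$ of the unit circle through the basis $z^n$. Multiplication by $H$ is then a bounded lower triangular matrix $[H_{x-y}]$. For $M\ge1$ let
\[
 L_M=HD_MH^*,\qquad D_M=\operatorname{diag}\bigl(u^n\Id_{n\ge-M}\bigr)_{n\in\Z}.
\]
This is a nonnegative trace class operator whose entries vanish outside $\Z_{\ge-M}\times\Z_{\ge-M}$.

Let $E_M$ be the event that the length of $\lambda$ is at most $M+c$. Note that $\P(E_M)\to1$. The pairs $(\lambda,c)$ in $E_M$ correspond bijectively to finite subsets of $\Z_{\ge-M}$ through
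\[
 X=S\cap\Z_{\ge-M}=\{\lambda_i-i+c:1\le i\le M+c\}.
\]
If $Y$ corresponds to $(\mu,c)$, then $\sum_{y\in Y}y=|\mu|+c(c-1)/2-M(M+1)/2$, and the Jacobi--Trudi identity reads $s_{\lambda/\mu}(x_1,\dots,x_N)=\det[H_{x-y}]_{x\in X,y\in Y}$. By~\eqref{eq:marginal} and the Cauchy--Binet formula,
\[
 \P(X\mid E_M)\ \propto\ \sum_{Y\subset\Z_{\ge-M},\ |Y|=|X|}\bigl(\det[H_{x-y}]_{x\in X,y\in Y}\bigr)^2\prod_{y\in Y}u^y
 =\det[L_M(x,x')]_{x,x'\in X}.
\]
Thus $X$ is an $L$-ensemble. Summing over the $X$ that avoid a finite set $B\subset\Z_{\ge-M}$ gives
\begin{equation}\label{eq:gap}
 \P(S\cap B=\emptyset\mid E_M)=\frac{\det(1+L_M-\Id_BL_M)}{\det(1+L_M)}=\det(1-\Id_BK_M),
\end{equation}
where $K_M=1-(1+L_M)^{-1}$.

We now let $M\to\infty$. Since $|F|=1$ on the circle, the functions $\psi_m=z^mF(z)$, $m\in\Z$, form an orthonormal basis. On the circle
\[
 f(z):=(H^*\psi_m)(z)=H(1/z)\,z^mF(z)=z^m\,\frac{G(z)}{G(u/z)} .
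\]
The right side is holomorphic for $0<|z|<1/\xi$, so its Laurent series converges uniformly on $|z|=u$. In other words $(D_Mf)(z)\to f(uz)$ uniformly on $|z|=1$. Hence, in $L^2$,
\[
 L_M\psi_m\longrightarrow H(z)f(uz)=\frac{G(z)}{G(uz)}\,(uz)^m\,\frac{G(uz)}{G(1/z)}=u^m\psi_m .
\]
So $(1+L_M)\psi_m-(1+u^m)\psi_m\to0$. Applying the contractions $(1+L_M)^{-1}$ we get $(1+L_M)^{-1}\psi_m\to(1+u^m)^{-1}\psi_m$. As $\|K_M\|\le1$, it follows that $K_M$ converges strongly to the operator with eigenvectors $\psi_m$ and eigenvalues $1/(1+u^{-m})$. Its $(j,k)$ entry is
\[
 \sum_{m\in\Z}\frac{F_{j-m}F_{k-m}}{1+u^{-m}}=\sum_{m\in\Z}\frac{F_{j+m}F_{k+m}}{1+u^m},
\]
which is $(AA^*)(j-\ell,k-\ell)$ for $j,k\ge\ell$. To finish, take $B=\{\ell,\dots,\ell+n\}$ in~\eqref{eq:gap}, let $M\to\infty$, and then let $n\to\infty$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

We treat the two regimes together, using the following notation.
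\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccccc}
 & \text{mesh } h & \text{center } \ell_0 & \gamma & \phi(x) & \Phi(\zeta)\\ \hline
 \text{(i)} & \eps & 2\eps^{-1}\log\eps^{-1} & N & e^{-x/2}J_\alpha(2e^{-x/2}) & \Gamma(\nu-\zeta)/\Gamma(\nu+\zeta)\\
 \text{(ii)} & \eps^{1/3}/c_2 & c_1\eps^{-1} & \beta c_2 & \Ai(x) & e^{\zeta^3/3}
\end{array}
\]
In both cases $u=e^{-\gamma_\eps h}$ with $\gamma_\eps=N\eps/h\to\gamma$. After the substitution $r=e^{-v}$ in~(i), both claims read
\begin{equation}\label{eq:goal}
 \P\bigl(h(\lambda_1-\ell_0)<s\bigr)\to\Delta(s):=\det(1-K)_{L^2(s,\infty)},\qquad
 K(x,y)=\int_\R\frac{\phi(x+v)\phi(y+v)}{1+e^{-\gamma v}}\,dv .
\end{equation}

Fix $s$ and put $\ell=\lfloor\ell_0+s/h\rfloor$ and $\eta=\frac13\min(1,\gamma)$. For $t\in\R$ write $\zeta=\eta+it$ and define
\[
 g_\eps(t)=e^{-\ell h\zeta}F(e^{h\zeta})\,\Id_{|t|\le\pi/h},\qquad g(t)=e^{-s\zeta}\Phi(\zeta).
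\]
Throughout, $\eps$ is small and constants $C$ do not depend on it. We have $e^{h\eta}<1/\xi$: in~(i) because $\xi=e^{-\nu\eps}$ and $\eta=\frac13<\nu$, and in~(ii) because $\xi\le\sqrt a<1$ and $h\to0$.

Let $\hat f(x)=\frac1{2\pi}\int f(t)e^{-itx}dt$, extended to $L^2(\R)$ as usual. Then
\begin{equation}\label{eq:fourier}
 h^{-1}F_{\ell+n}=e^{-\eta hn}\,\hat g_\eps(hn),\qquad \phi(s+x)=e^{-\eta x}\,\hat g(x)\quad\text{a.e.}
\end{equation}
The first identity is Cauchy's formula on $|z|=e^{h\eta}$. For the second, note that $e^{\eta x}\phi(x)$ decays exponentially at both ends. In~(i) it is $O(e^{-x/6})$ at $+\infty$, and $O(e^{x/12})$ at $-\infty$ since $J_\alpha(y)=O(y^{-1/2})$. Moreover $\int e^{\zeta x}\phi(x)\,dx=\Phi(\zeta)$, by~\eqref{eq:weber} with $y=2e^{-x/2}$ or by~\eqref{eq:airy}. So the second identity is Fourier inversion in $L^2$.

\paragraph{Step 1: $g_\eps\to g$ pointwise.}
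Since $h(\ell-\ell_0)\to s$, we need $e^{-\ell_0h\zeta}F(e^{h\zeta})\to\Phi(\zeta)$. In~(i) this follows from~\eqref{eq:qgamma}, because
\[
 e^{-\ell_0h\zeta}F(e^{h\zeta})=\eps^{2\zeta}\,\frac{(q^{\nu+\zeta};q)_\infty}{(q^{\nu-\zeta};q)_\infty}
 =\Bigl(\frac{\eps}{1-q}\Bigr)^{2\zeta}\,\frac{\Gamma_q(\nu-\zeta)}{\Gamma_q(\nu+\zeta)} .
\]
In either regime, expanding the logarithms of the factors of $F$ gives
\begin{equation}\label{eq:log}
 \log F(e^w)=2\sum_{n\ge1}\frac{\xi^n\sinh nw}{n(1-q^n)},\qquad|\Re w|<\log(1/\xi).
\end{equation}
In~(ii) put $b=\sqrt a$. As $1/y-1/\sinh y$ is bounded for $y>0$, we have, uniformly in $n$,
\[
 \frac{\xi^n}{1-q^n}=\frac{b^n}{2\sinh(n\eps/2)}=b^n\Bigl(\frac1{n\eps}+O(1)\Bigr).
\]
Since $2\sum b^n/n=c_1$ and $\sum nb^n=c_2^3$, for small $w$ we get
\[
 \log F(e^w)=\frac2\eps\sum_{n\ge1}\frac{b^n\sinh nw}{n^2}+O(|w|)
 =\frac1\eps\Bigl(c_1w+\frac{c_2^3w^3}3+O(|w|^5)\Bigr)+O(|w|).
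\]
At $w=h\zeta$ this is $\ell_0h\zeta+\zeta^3/3+o(1)$, as required.

\paragraph{Step 2: $g_\eps\to g$ in $L^2(\R)$.}
Let $p=\eta h/\eps$ and $|t|\le\pi/h$. Take real parts in~\eqref{eq:log} and use $\sinh(nh\eta)\ge nh\eta$ and $1-q^n\le n\eps$ in each term:
\begin{equation}\label{eq:key}
\begin{split}
 \log\frac{g_\eps(0)}{|g_\eps(t)|}
 &=2\sum_{n\ge1}\frac{\xi^n\sinh(nh\eta)}{n(1-q^n)}\,(1-\cos nht)\\
 &\ge2p\sum_{n\ge1}\frac{\xi^n}{n}\,(1-\cos nht)
 =p\log\Bigl(1+\frac{4\xi\sin^2(ht/2)}{(1-\xi)^2}\Bigr).
\end{split}
\end{equation}
We have $3p=1$ in~(i) and $p\to\infty$ in~(ii), so Bernoulli's inequality $(1+y)^{3p}\ge1+3py$ applies. Together with $|\sin(ht/2)|\ge h|t|/\pi$ it gives
\[
 |g_\eps(t)|\le g_\eps(0)\Bigl(1+\frac{12\eta}{\pi^2}\cdot\frac{\xi h^3}{\eps(1-\xi)^2}\,t^2\Bigr)^{-1/3}.
\]
The quotient $\xi h^3/(\eps(1-\xi)^2)$ tends to $\nu^{-2}$ in~(i) and to $1$ in~(ii), and $g_\eps(0)$ is bounded by Step~1. Therefore $|g_\eps(t)|^2\le C(1+t^2)^{-2/3}$ on $\R$, and dominated convergence applies.

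\paragraph{Step 3: the determinants converge.}
Write $x_h=h\lfloor x/h\rfloor$. For $(x,v)\in(0,\infty)\times\R$ define
\begin{align*}
 (T_\eps f)(x,v)&=W_\eps(x,v)\,\hat f(x_h+v_h), & W_\eps(x,v)&=\frac{e^{-\eta(x_h+v_h)}}{\sqrt{1+e^{-\gamma_\eps v_h}}},\\
 (Tf)(x,v)&=W(x,v)\,\hat f(x+v), & W(x,v)&=\frac{e^{-\eta(x+v)}}{\sqrt{1+e^{-\gamma v}}}.
\end{align*}
We regard these functions as kernels of operators $L^2(\R)\to L^2(0,\infty)$, so that their $L^2$ norms are Hilbert--Schmidt norms. By~\eqref{eq:fourier},
\[
 (T_\eps g_\eps)(x,v)=h^{-1}A\bigl(\lfloor x/h\rfloor,\lfloor v/h\rfloor\bigr),\qquad
 (Tg)(x,v)=\frac{\phi(s+x+v)}{\sqrt{1+e^{-\gamma v}}} .
\]
The first operator is the matrix $A$ acting on the orthonormal step functions $h^{-1/2}\Id_{[nh,(n+1)h)}$, and is zero on their orthogonal complement. For the second, $(Tg)(Tg)^*$ has kernel $K(s+x,s+y)$. By Proposition~\ref{prop:exact} and Remark~\ref{rem:inputs}, the limit
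\begin{equation}\label{eq:shifted}
 \P\bigl(h(\lambda_1+c-\ell_0)\le s\bigr)=\P(\lambda_1+c\le\ell)\longrightarrow\Delta(s)
\end{equation}
will follow once we show that $T_\eps g_\eps\to Tg$ in $L^2$.

We have $W_\eps\to W$ pointwise, and $W_\eps,W\le Ce^{-\eta(x+|v|)/4}$ because $\gamma_\eps\to\gamma\ge3\eta$. For $f\in L^2$ supported in $[-\pi/h,\pi/h]$, Parseval's identity gives, for every $x$,
\[
 \int_\R|\hat f(x_h+v_h)|^2\,dv=h\sum_{n\in\Z}|\hat f(hn)|^2=\frac{\|f\|^2}{2\pi}.
\]
Integrating in $x$ against $e^{-\eta x/2}$ yields $\|T_\eps f\|\le C\|f\|$ for such $f$. In the same way $\|Tf\|\le C\|f\|$ for all $f\in L^2(\R)$. Now take $f=g\Id_{[-R,R]}$. As soon as $\pi/h\ge R$,
\[
 \|T_\eps g_\eps-Tg\|\le C\|g_\eps-f\|+\|T_\eps f-Tf\|+C\|f-g\| .
\]
The function $\hat f$ is bounded and continuous, so the middle term tends to $0$ by dominated convergence. By Step~2 the upper limit of the left side is then at most $2C\|f-g\|$, which tends to $0$ as $R\to\infty$. This proves~\eqref{eq:shifted} for every $s$.

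\paragraph{Step 4: removing the shift.}
For $j,k\ge0$ we have $\P(c=j+k)\le u^{k(k-1)/2}\,\P(c=j)$, and $1-c$ has the same law as $c$. Hence $\P(|c|\ge k)\le2e^{-\gamma_\eps hk(k-1)/2}$. Taking $k=\lceil\delta/h\rceil$ for fixed $\delta>0$ shows that $hc\to0$ in probability. By~\eqref{eq:shifted}, every limit point of $\P(h(\lambda_1-\ell_0)<s)$ therefore lies between $\Delta(s-\delta)$ and $\Delta(s+\delta)$, for every $\delta>0$. Finally $\Delta$ is continuous, since $g=e^{-s\zeta}\Phi$ depends continuously on $s$ in $L^2$ and $T$ is bounded. This proves~\eqref{eq:goal}, and with it both parts of Theorem~\ref{thm:main}. \qed

\section{Conclusion}

Both limit laws for the peak come from the $L^2$ convergence of one function of one variable. The space $L^2$ suits the Bessel regime, where $|g(t)|$ decays like $|t|^{-2/3}$ and so is square integrable but not integrable.

The function $F$ does not depend on the width of the cylinder. Steps~3 and~4 use the width only through a lower bound on $\gamma_\eps$ and the almost everywhere limit of $W_\eps$. The same proof therefore covers $\gamma=\infty$, with $1/(1+e^{-\gamma v})$ read as $\Id_{v>0}$. In~(i) we may let $N\to\infty$ at any rate as $\eps\to0$, and the limit is the hard edge Bessel determinant in exponential coordinates. In~(ii) we may let $N\eps^{2/3}\to\infty$ at any rate, and the limit is the Tracy--Widom GUE distribution.

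\begin{thebibliography}{99}
\small

\bibitem{BB19} D.~Betea and J.~Bouttier, \emph{The periodic Schur process and free fermions at finite temperature}, Math. Phys. Anal. Geom. \textbf{22} (2019), Art.~3.

\bibitem{BO22} D.~Betea and A.~Occelli, \emph{Peaks of cylindric plane partitions}, S\'em. Lothar. Combin. \textbf{86B} (2022), Art.~49; arXiv:2111.15538.

\bibitem{Bor07} A.~Borodin, \emph{Periodic Schur process and cylindric partitions}, Duke Math. J. \textbf{140} (2007), 391--468.

\bibitem{BOl17} A.~Borodin and G.~Olshanski, \emph{The ASEP and determinantal point processes}, Comm. Math. Phys. \textbf{353} (2017), 853--903.

\bibitem{DSYZ26} E.~Dimitrov, S.~Sarieddine, Z.~Yang and Z.~Zhou, \emph{The periodic Airy line ensembles}, arXiv:2610.16611 (2026).

\bibitem{GK97} I.~M.~Gessel and C.~Krattenthaler, \emph{Cylindric partitions}, Trans. Amer. Math. Soc. \textbf{349} (1997), 429--479.

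\bibitem{IMS22} T.~Imamura, M.~Mucciconi and T.~Sasamoto, \emph{Solvable models in the KPZ class: approach through periodic and free boundary Schur measures}, arXiv:2204.08420 (2022).

\bibitem{Joh07} K.~Johansson, \emph{From Gumbel to Tracy--Widom}, Probab. Theory Related Fields \textbf{138} (2007), 75--112.

\bibitem{Koo90} T.~H.~Koornwinder, \emph{Jacobi functions as limit cases of $q$-ultraspherical polynomials}, J. Math. Anal. Appl. \textbf{148} (1990), 44--54.

\bibitem{LDMS18} B.~Lacroix-A-Chez-Toine, P.~Le~Doussal, S.~N.~Majumdar and G.~Schehr, \emph{Non-interacting fermions in hard-edge potentials}, J. Stat. Mech. (2018), 123103.

\bibitem{Mac95} I.~G.~Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, \texttt{https://dlmf.nist.gov}.

\bibitem{Sim05} B.~Simon, \emph{Trace Ideals and Their Applications}, 2nd ed., American Mathematical Society, 2005.

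\bibitem{TW04} C.~A.~Tracy and H.~Widom, \emph{A limit theorem for shifted Schur measures}, Duke Math. J. \textbf{123} (2004), 171--208.

\end{thebibliography}

\end{document}
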